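\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathscr A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
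\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\let\om=\omega
\let\phi=\varphi

\title[Holomorphic reflexivity via the $\db$-equation]
{Holomorphic reflexivity for complex Lie groups via the $\db$-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Aristov: for a Stein group~$G$ with
finitely many components, the Hopf algebra $\cO(G)$ is holomorphically
reflexive exactly when $G$ is linear, while the Hopf algebra of exponential
analytic functionals is always holomorphically reflexive. The known proofs rest
on the density of regular functions in the algebra of functions of exponential
type. We replace this fact, and all estimates of word length, by one lemma
deduced from H\"ormander's $L^2$-estimate. The lemma works for every closed
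complex matrix group, whatever the number of components.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the holomorphic analogue of Pontryagin duality
proposed by Akbarov~\cite{Ak08}. For Stein groups with finitely many
components, the reflexivity problem in this theory was solved by
Aristov~\cite{ArHR}, who relied on his earlier papers \cite{ArAMN,ArAnF}. Our
aim is to derive the same theorem directly from textbook results on Lie groups
and several complex variables.

\subsection*{Holomorphic duality and reflexivity}
Completing a locally convex algebra~$A$ with respect to all its continuous
submultiplicative prenorms, we get the \emph{Arens-Michael
envelope}~$\widehat A$. The same name is used for a homomorphism $A\to B$ that
induces a topological isomorphism $\widehat A\cong B$.

Let $H$ be a nuclear Fr\'echet Arens-Michael algebra that is a Hopf algebra
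with respect to the complete projective tensor product~$\ptn$. The strong
dual~$H'$ and the \emph{holomorphic dual} $H^\bullet:=\widehat{H'}$ are again
Hopf $\ptn$-algebras. Suppose that $H^\bullet$ is a nuclear Fr\'echet space.
The canonical map $i_H\colon H'\to H^\bullet$ has the transpose
\begin{equation}\label{transp}
i_H'\colon (H^\bullet)'\to H''=H,
\end{equation}
which extends to a homomorphism $H^{\bullet\bullet}\to H$. One calls $H$
\emph{holomorphically reflexive} when this extension is a topological
isomorphism \cite[Definition~1.2]{ArHR}, that is, when \eqref{transp} is an
Arens-Michael envelope.

\subsection*{Functions of exponential type}
A \emph{weight} on a complex Lie group~$G$ is a locally bounded function
$\om\colon G\to[1,+\infty)$ satisfying $\om(gh)\le\om(g)\om(h)$. It determines
the Banach space
$$
\cO_\om(G):=\Bigl\{f\in\cO(G):\ |f|_\om:=\sup_{g\in G}|f(g)|/\om(g)<\infty\Bigr\}.
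$$
The union of these spaces, with the inductive topology, is the algebra
$\cO_{exp}(G)$ of holomorphic functions of \emph{exponential type}. We write
$\cA(G):=\cO(G)'$ and $\cA_{exp}(G):=\cO_{exp}(G)'$, and denote by
$\iota\colon\cO_{exp}(G)\to\cO(G)$ the embedding.

Products of weights and constants $C\ge1$ are weights. Exponential type is
preserved by left and right shifts and by restriction to closed complex
subgroups. If $\pi$ is a holomorphic homomorphism from~$G$ to the invertible
group of a Banach algebra, then $\max\{1,\|\pi(g)\|\}$ is a weight, so all
coefficients of~$\pi$ are of exponential type.

\subsection*{Main result}
We denote the component of the identity by~$G_0$, and call $G$ \emph{linear}
if it has a faithful finite-dimensional holomorphic representation.

\begin{thm}[{\cite[Theorem~4.3 and Corollary~4.6]{ArHR}}]\label{main}
Suppose that a complex Lie group~$G$ has finitely many components.

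\emph{(A)} When $G$ is a Stein group, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cO(G)$ is holomorphically reflexive;
\item[(ii)] $G$ is linear;
\item[(iii)] finite-dimensional holomorphic representations of~$G_0$ separate
its points;
\item[(iv)] holomorphic homomorphisms to invertible groups of Banach algebras
separate the points of~$G$.
\end{enumerate}

\emph{(B)} $\cA_{exp}(G)$ is holomorphically reflexive.
\end{thm}

\subsection*{Earlier proofs}
The difficult point is that $\iota$ is an Arens-Michael envelope when $G$ is
linear. For connected~$G$, Aristov makes $G$ an affine variety, shows that the
algebra $\cR(G)$ of regular functions is a dense subalgebra of $\cO_{exp}(G)$,
and applies Pirkovskii's theorem that the envelope of $\cR(G)$ is $\cO(G)$
\cite{Pi08}. In \cite{ArAMN,ArAnF} the density comes from a full description
of $\cO_{exp}(G)$, based on the asymptotics of word length.

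The shortest treatment known to us is the later note~\cite{ArDen}. It avoids
the exponential radical, but takes from~\cite{ArAnF} the splitting of word
length along a semidirect product, the corresponding tensor decomposition of
$\cO_{exp}(G)$, and the description of this algebra for reductive groups. Its
last step, the convergence of Taylor series in a weighted space on the solvable
factor, is only indicated. With either version, the passage from $G_0$ to~$G$
takes a separate argument \cite[3.7--3.11]{ArHR}, and the rest of
Theorem~\ref{main} depends on a linearity criterion \cite[Theorem~2.2]{ArAnF}.

\subsection*{The method}
We do not approximate in $\cO_{exp}(G)$ at all. Let $G$ be a closed matrix
group and $\phi$ a continuous homomorphism from $\cO_{exp}(G)$ to a Banach
algebra. If $z_j$ is a matrix entry and $r>\|\phi(z_j)\|$, then the powers of
$\phi(z_j/r)$ decay geometrically. Together with H\"ormander's estimate for the
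$\db$-equation, this shows that $\phi(f)$ is controlled by the values of~$f$ in
the region $|z_j|<3r$ (Lemma~\ref{cut}). After doing so for each entry we are
left with a bounded set, and the theorem follows. Nothing is needed about the
size of weights, the structure of the group or its components.

This argument occupies \S\,\ref{sec:env}. In \S\,\ref{sec:lin} we construct the
closed embedding into a matrix group, which also gives the linearity criterion.
The formal deduction of Theorem~\ref{main} is in \S\,\ref{sec:refl}. No result
of \cite{ArAMN,ArAnF,ArHR,ArDen} is assumed.

\section{Linearity}\label{sec:lin}

In this section we reduce the problem to closed subgroups of $\SL_n(\CC)$.

\begin{thm}\label{emb}
Let $G$ be a complex Lie group with finitely many components such that
$\cO_{exp}(G_0)$ separates the points of~$G_0$. Then $G$ is isomorphic to a
closed complex subgroup of $\SL_n(\CC)$ for some~$n$.
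\end{thm}

This combines \cite[Theorem~2.2]{ArAnF}, \cite[Proposition~2]{ArDen} and
\cite[Theorem~2.5]{ArHR}, and we borrow an idea from each. The first is to play
a compact torus against commutators, as Luminet and Valette~\cite{LV94} did for
real groups; an invariant mean will replace the theory of the radical of a
Banach algebra used in~\cite{ArAnF}. The second, which goes back to
Djokovi\'c~\cite{Dj76}, is to close the range of a representation with the help
of an abelian quotient. The third is to induce from~$G_0$.

Let $G$ be a connected complex Lie group, $\fg$ its Lie algebra, $\fr$ the
solvable radical of~$\fg$, $\fs$ a Levi subalgebra and $\fn:=[\fg,\fr]$. Recall
the following classical facts.
\begin{enumerate}
\item[(L1)] In every finite-dimensional representation of~$\fg$, the ideal
$\fn$ acts by nilpotent operators \cite[Chapter~I, \S\,5.3]{Bou}.
\item[(L2)] Each compact subgroup of~$G$ lies in a maximal one,~$K$, and the
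embedding $K\to G$ is a homotopy equivalence \cite[Chapter~14]{HiNe}.
\item[(L3)] The universal complexification $K_\CC$ of a compact connected Lie
group with Lie algebra~$\fk$ is a connected affine algebraic group with Lie
algebra $\fk\otimes_\R\CC$, and its finite-dimensional holomorphic
representations are algebraic \cite[Chapters~4 and~5]{Le02}.
\item[(L4)] A semidirect product $B\rtimes K_\CC$, where $B$ is a simply
connected solvable complex Lie group, is linear \cite[Theorem~16.3.7]{HiNe}.
\end{enumerate}

\begin{lm}\label{torus}
Suppose that $G$ is connected and $\cO_{exp}(G)$ separates its points. If
$T\subset G$ is a compact torus and $\ft$ is the complex span of its Lie
algebra, then $\ft\cap\fn=0$.
\end{lm}

\begin{proof}
Let $\xi\in\ft\cap\fn$. The operator $\ad\xi$ is diagonalizable because $T$ is
a compact torus, and nilpotent by~(L1). So $\xi$ is central. The projection of
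the $\fs$-module $\fr$ onto its invariants fixes~$\xi$ and maps
$\fn=[\fs,\fr]+[\fr,\fr]$ into $[\fr,\fr]$. Thus $\xi\in[\fr,\fr]$, and
$\exp\CC\xi$ lies in the commutator subgroup of the radical~$R$ of~$G$.

We claim that if $0\ne f\in\cO_\om(G)$ and $f(g\exp z\xi)=e^{\lambda z}f(g)$
for all $g\in G$ and $z\in\CC$, then $\lambda=0$. Put
$$
w(g):=\log\sup_{x\in G}\frac{|f(xg)|}{\om(x)}\in\R.
$$
By submultiplicativity, $-\log\om(h^{-1})\le w(hg)-w(g)\le\log\om(h)$. Being
solvable, $R$ has a left-invariant mean on the space of all bounded functions.
For $h\in R$ let $c(h)$ be the mean of $g\mapsto w(hg)-w(g)$. Invariance gives
$c(h_1h_2)=c(h_1)+c(h_2)$, so $c$ vanishes on $\exp\CC\xi$. But
$c(\exp z\xi)=\operatorname{Re}\lambda z$ since $\xi$ is central. This proves
the claim.

Now take any $f\in\cO_\om(G)$. For a character $\alpha$ of~$T$, the function
$f_\alpha(g):=\int_Tf(gt)\overline{\alpha(t)}\,dt$ belongs to $\cO_\om(G)$ and
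satisfies $f_\alpha(gt)=\alpha(t)f_\alpha(g)$. As $f_\alpha$ is holomorphic and
$\xi\in\ft$, we have $f_\alpha(g\exp z\xi)=e^{\lambda z}f_\alpha(g)$ for
some~$\lambda$. By the claim, $f_\alpha(\exp z\xi)=f_\alpha(1)$. So the
functions $f(\exp(z\xi)\,t)$ and $f(t)$ on~$T$ have the same Fourier
coefficients, whence $f(\exp z\xi)=f(1)$. Since $f$ and $z$ are arbitrary,
$\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{emb}]
In the first two steps $G$ is connected.

(1)~\emph{A faithful representation.} A compact real form of~$\fs$ generates a
compact subgroup. Let $K$ be a maximal compact subgroup containing it, with Lie
algebra~$\fk$. If $\xi\in\fk\cap i\fk$, then every holomorphic function is
bounded, hence constant, on $\exp\CC\xi$, and so $\xi=0$. Therefore the natural
homomorphism $K_\CC\to G$ identifies the Lie algebra of~$K_\CC$ with
$\fl:=\fk+i\fk$. This algebra is reductive and contains~$\fs$, so
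$\fl=\fs\oplus\ft$, where $\ft:=\fl\cap\fr$ is its centre. Applying
Lemma~\ref{torus} to the connected centre of~$K$, we get $\ft\cap\fn=0$.

Since $K$ is compact, there is an $\Ad K$-invariant complex subspace
$\fb\supset\fn$ such that $\fr=\fb\oplus\ft$. It is an ideal because
$[\fg,\fb]\subset\fn$, and $\fg=\fb\rtimes\fl$. Let $B$ be the simply connected
group with Lie algebra~$\fb$. The action of $K_\CC$ on~$\fb$ lifts to~$B$, and
we obtain a holomorphic covering homomorphism $B\rtimes K_\CC\to G$. The
embedding $K\to G$ factors through it, so by~(L2) it is surjective on
fundamental groups. Hence $G\cong B\rtimes K_\CC$, and (L4) provides a faithful
finite-dimensional holomorphic representation~$\pi$.

(2)~\emph{A proper representation.} The Lie algebra $\fb/\fn\cong\CC^q$ is
abelian and $K_\CC$ acts on it trivially. So $\fb\to\fb/\fn$ integrates to a
surjective holomorphic homomorphism $\sigma\colon G\to\CC^q$ with kernel
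$NK_\CC$, where $N$ is the connected subgroup with Lie algebra~$\fn$. By~(L1),
$\pi(N)$ is a connected unipotent Lie group and so is algebraic. It is
normalized by $\pi(K_\CC)$, which is algebraic by~(L3). Thus $\pi(\Ker\sigma)$
is algebraic, hence closed in the general linear group, and $\pi$ is proper on
$\Ker\sigma$. Put
$$
\rho(g):=\pi(g)\oplus\begin{pmatrix}1&\sigma(g)\\0&1_q\end{pmatrix}.
$$
Let $\rho(g)$ range over a compact set of invertible matrices. Then $\sigma(g)$
is bounded, so $g=g_1g_2$ with $g_1$ in a fixed compact set and
$g_2\in\Ker\sigma$. Now $\pi(g_2)$ stays in a compact set, and therefore so
does~$g_2$. Thus $\rho$ is faithful and proper.

(3)~\emph{The general case.} Construct $\rho$ for~$G_0$ and let $\tau$ be the
induced representation of~$G$, which is holomorphic and finite-dimensional. Its
restriction to~$G_0$ has $\rho$ as a direct summand, and each element outside
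$G_0$ moves this summand to another one. So $\tau$ is faithful, and it is
proper on each of the finitely many components. The required embedding is
$\tau\oplus(\det\tau)^{-1}$.
\end{proof}

The separation hypothesis can always be achieved by passing to a quotient
(cf.~\cite[Theorem~3.4]{ArHR}).

\begin{pr}\label{quot}
Every complex Lie group~$G$ has a closed normal complex subgroup~$\Lambda$ such
that $\cO_{exp}(G/\Lambda)$ separates the points of $G/\Lambda$ and the
pull-back $\cO_{exp}(G/\Lambda)\to\cO_{exp}(G)$ is a topological isomorphism.
\end{pr}

\begin{proof}
Call two points equivalent if $\cO_{exp}(G)$ does not separate them. This
relation is preserved by left and right shifts, so its classes are the cosets
of a closed normal subgroup~$\Lambda$. By the identity theorem,
$\exp\R\xi\subset\Lambda$ implies $\exp\CC\xi\subset\Lambda$, so $\Lambda$ is
complex. If $\om$ is a weight on~$G$, then
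$\bar\om(g\Lambda):=\inf_{h\in\Lambda}\om(gh)$ is a weight on $G/\Lambda$, and
all weights on $G/\Lambda$ arise in this way. The pull-back maps
$\cO_{\bar\om}(G/\Lambda)$ isometrically onto $\cO_\om(G)$, and both assertions
follow.
\end{proof}

\section{The Arens-Michael envelope for a matrix group}\label{sec:env}

This section contains the main step. There is no restriction on the number of
components here.

\begin{thm}\label{env}
For every closed complex subgroup $G$ of $\SL_n(\CC)$, the map
$\iota\colon\cO_{exp}(G)\to\cO(G)$ is an Arens-Michael envelope.
\end{thm}

We use H\"ormander's theorem in its basic form. All integrals below are taken
with respect to Lebesgue measure.

\begin{thm}[{\cite[Theorem~4.4.2]{Ho90}}]\label{hor}
Let $\psi$ be a plurisubharmonic function on a pseudoconvex open set
$U\subset\CC^d$, and let $v$ be a $\db$-closed $(0,1)$-form on~$U$ with
$\int_U|v|^2e^{-\psi}<\infty$. Then the equation $\db u=v$ has a solution
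satisfying
$$
\int_U|u|^2e^{-\psi}(1+|z|^2)^{-2}\le\int_U|v|^2e^{-\psi}.
$$
\end{thm}

To apply it we thicken $G$ to an open set. Identify the space of $n\times n$
matrices with $\CC^d$, where $d=n^2$. The Euclidean norm $|\cdot|$ is
submultiplicative and restricts to a weight on~$G$. Let $D$ be an open ball
about~$0$ in a complex subspace complementary to the Lie algebra of~$G$. Since
$G$ is closed, for small~$D$ the map $(g,\eta)\mapsto g\exp\eta$ is a
biholomorphism of $G\times D$ onto an open set $\Omega\subset\CC^d$. (This is
the usual local trivialization of $\GL_n(\CC)\to G\backslash\GL_n(\CC)$.) As a
closed submanifold of~$\CC^d$, the group $G$ is Stein. So is $G\times D$, and
hence $\Omega$ is pseudoconvex. The holomorphic retraction
$p\colon\Omega\to G$, $p(g\exp\eta):=g$, satisfies
\begin{equation}\label{retr}
p(gz)=g\,p(z),\qquad C^{-1}|z|\le|p(z)|\le C|z|\qquad(g\in G,\ z\in\Omega)
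\end{equation}
with some constant~$C$.

Let $\Psi$ be the set of continuous plurisubharmonic functions $\psi\ge0$
on~$\Omega$ such that $e^\psi\le\om\circ p$ for some weight~$\om$. It is closed
under addition and contains
\begin{equation}\label{inPsi}
0,\qquad\log(1+|z|^2),\qquad\log(1+|f\circ p|^2)\quad(f\in\cO_{exp}(G)).
\end{equation}
For an open set $U\subset\Omega$ put
$\|u\|_{U,\psi}^2:=\int_U|u|^2e^{-\psi}$ and
$$
\cH(U):=\{h\in\cO(U):\ \|h\|_{U,\psi}<\infty\text{ for some }\psi\in\Psi\}.
$$
This is a module over $\CC[z_1,\dots,z_d]$. A sequence $(u_m)$ of measurable
functions on~$U$ is said to be \emph{bounded} if
$\sup_m\|u_m\|_{U,\psi}<\infty$ for some $\psi\in\Psi$. Bounded sequences also
form a module over $\CC[z_1,\dots,z_d]$.

Fix elements $b_1,\dots,b_d$ of a Banach algebra~$B$ and a number
$r>\max_j\|b_j\|$. We say that a linear map $\Phi\colon\cH(U)\to B$ is
\emph{admissible} if
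\begin{enumerate}
\item[(a)] $\Phi(z_jh)=b_j\Phi(h)$ for all $j$ and~$h$;
\item[(b)] for every $\psi\in\Psi$ there is $C_\psi>0$ such that
$\|\Phi(h)\|\le C_\psi\|h\|_{U,\psi}$ for all~$h$.
\end{enumerate}

The next lemma shrinks the domain of an admissible map. Cutting by one
inequality at a time and correcting by a solution of the $\db$-equation is
modelled on Oka's treatment of polynomial polyhedra \cite[\S\,2.7]{Ho90}. The
use of $L^2$-estimates in the spectral theory of algebras with growth
conditions goes back to H\"ormander~\cite{Ho67}, Cnop~\cite{Cn72} and
Ferrier~\cite{Fe73}.

\begin{lm}\label{cut}
Let $U\subset\Omega$ be a pseudoconvex open set, $1\le j\le d$, and
$V:=\{z\in U:|z_j|<3r\}$. For every admissible $\Phi\colon\cH(U)\to B$ there is
an admissible $\widetilde\Phi\colon\cH(V)\to B$ such that
$\widetilde\Phi(h|_V)=\Phi(h)$ for all $h\in\cH(U)$.
\end{lm}

\begin{proof}
Put $a:=z_j/r$ and $\beta:=b_j/r$, so that $\|\beta\|<1$. Take a smooth
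function $\chi$ of the variable~$z_j$, with values in $[0,1]$, equal to~$1$ for
$|a|\le1$ and to~$0$ for $|a|\ge2$. If $h\in\cH(V)$, then $\chi h$ and the forms
$$
v_m:=a^{-m}h\,\db\chi\qquad(m\ge0)
$$
extend by zero to smooth objects on~$U$. These forms are $\db$-closed, and
$|v_m|\le|h\,\db\chi|$ because $\db\chi=0$ where $|a|\le1$. Call $(u_m)$ a
\emph{correction} for~$h$ if it is a bounded sequence on~$U$ and $\db u_m=v_m$
for every~$m$.

Corrections exist. Indeed, let $\|h\|_{V,\psi}<\infty$ and
$\psi':=\psi+3\log(1+|z|^2)$. Theorem~\ref{hor} gives solutions such that
\begin{equation}\label{corr}
\|u_m\|_{U,\psi'}+\|au_m\|_{U,\psi'}\le C\|h\|_{V,\psi},
\end{equation}
where $C$ depends only on $r$ and~$\chi$.

For any correction, the functions $\chi h-a^mu_m$ are annihilated by~$\db$ and
so belong to $\cH(U)$. For the same reason, $(u_m-au_{m+1})$ is a bounded
sequence in $\cH(U)$. Put
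\begin{equation}\label{defPhi}
\begin{split}
\widetilde\Phi(h)&:=\lim_{m\to\infty}\Phi(\chi h-a^mu_m)\\
&\phantom{:}=\Phi(\chi h-u_0)+\sum_{m=0}^\infty\beta^m\,\Phi(u_m-au_{m+1}).
\end{split}
\end{equation}
Here the second line is obtained by telescoping and~(a), and the series
converges by~(b) since $\|\beta\|<1$. If $(u'_m)$ is another correction, then
$(u_m-u'_m)$ is a bounded sequence in $\cH(U)$, and so
$$
\Phi\bigl(a^m(u_m-u_m')\bigr)=\beta^m\,\Phi(u_m-u_m')\to0.
$$
Thus $\widetilde\Phi(h)$ does not depend on the correction. In particular,
$\widetilde\Phi$ is linear.

The remaining properties follow by choosing suitable corrections. Since
$(z_iu_m)$ is a correction for $z_ih$, the map $\widetilde\Phi$ satisfies~(a).
Substituting \eqref{corr} into the series in~\eqref{defPhi}, we get~(b).
Finally, if $h\in\cH(U)$, then $u_m:=(\chi-1)a^{-m}h$ is a correction for
$h|_V$, because $|u_m|\le|h|$. For this choice $\chi h-a^mu_m=h$, whence
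$\widetilde\Phi(h|_V)=\Phi(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{env}]
By Cartan's theorem, a holomorphic function on a closed complex submanifold
of~$\CC^d$ extends to an entire function \cite[\S\,7.4]{Ho90}. So the
restrictions of polynomials are dense in $\cO(G)$, and $\iota$ has dense range.
The topology of $\cO(G)$ is given by the submultiplicative prenorms
$\max_K|f|$, where $K\subset G$ is compact. It remains to show that every
continuous homomorphism $\phi$ from $\cO_{exp}(G)$ to a Banach algebra~$B$
satisfies
\begin{equation}\label{goal}
\|\phi(f)\|\le C\max_K|f|\qquad(f\in\cO_{exp}(G))
\end{equation}
for some $C$ and~$K$.

Let $Q\subset\Omega$ be a closed ball centred at the identity matrix. Take
$\psi\in\Psi$ and a weight~$\om$ with $e^\psi\le\om\circ p$. By~\eqref{retr},
$e^\psi\le M\om(g)$ on $gQ$ for every $g\in G$, where $M:=\sup_Q\om\circ p$.
The linear map $z\mapsto gz$ preserves volume since $\det g=1$. So, for
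$h\in\cO(\Omega)$, the mean value inequality gives
$$
|h(g)|^2\le\frac1{\vol Q}\int_{gQ}|h|^2
\le\frac{M\,\om(g)}{\vol Q}\,\|h\|_{\Omega,\psi}^2.
$$
Thus the norm of $h|_G$ in $\cO_\om(G)$ is at most a constant times
$\|h\|_{\Omega,\psi}$. It follows that $\Phi(h):=\phi(h|_G)$ is well defined on
$\cH(\Omega)$ and is admissible for $b_j:=\phi(z_j|_G)$.

Intersection with a convex open set preserves pseudoconvexity, so we can apply
Lemma~\ref{cut} for $j=1,\dots,d$ in turn. We obtain an admissible map
$\widetilde\Phi$ on $\cH(W)$, where
$$
W:=\{z\in\Omega:\ |z_1|,\dots,|z_d|<3r\},
$$
such that $\widetilde\Phi(h|_W)=\phi(h|_G)$ for all $h\in\cH(\Omega)$.

Let $f\in\cO_{exp}(G)$. Since $(1+|z|^2)^{-d-1}$ is integrable, \eqref{inPsi}
shows that $f\circ p\in\cH(\Omega)$. Condition~(b) with $\psi=0$ now yields
$$
\|\phi(f)\|=\|\widetilde\Phi(f\circ p|_W)\|
\le C_0\,(\vol W)^{1/2}\sup_{p(W)}|f|.
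$$
The set $W$ is bounded, and by~\eqref{retr} so is $p(W)$. As $G$ is closed
in~$\CC^d$, the closure of $p(W)$ is a compact subset of~$G$, and \eqref{goal}
is proved.
\end{proof}

\section{Holomorphic reflexivity}\label{sec:refl}

Now we deduce the main theorem, following the formal scheme of
\cite[Proposition~3.6 and Theorem~4.5]{ArHR}. We need the basic facts on which
the duality is built. (Akbarov uses stereotype duals; for the spaces in
question they coincide with strong duals.)

\begin{thm}[{\cite[Theorems~5.10, 5.12 and~6.2]{Ak08}}]\label{akb}
Let $G$ be a compactly generated Stein group.

\emph{(A)} $\cA_{exp}(G)$ is a nuclear Fr\'echet space with strong dual
$\cO_{exp}(G)$. The operations inherited from $\cO(G)$ and their transposes
make these two spaces Hopf $\ptn$-algebras.

\emph{(B)} The transpose $\iota'\colon\cA(G)\to\cA_{exp}(G)$ is an
Arens-Michael envelope.
\end{thm}

Part~(B) is of a formal nature. The prenorms
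$\sup\{|\mu(f)|:|f|_\om\le1\}$, which define the topology of $\cA_{exp}(G)$,
are submultiplicative. By the Hahn-Banach theorem, a continuous
submultiplicative prenorm $\|\cdot\|$ on $\cA(G)$ is majorized by the one with
$\om(g)=\max\{1,\|\delta_g\|\}$, where $\delta_g$ is the evaluation at~$g$. The
range of~$\iota'$ is dense because $\iota$ is injective.

\begin{proof}[Proof of Theorem~\ref{main}]
Note that $G$ is compactly generated.

(A)~By Theorem~\ref{akb}, for $H=\cO(G)$ we have $H^\bullet=\cA_{exp}(G)$ and
$i_H=\iota'$, so the map~\eqref{transp} is~$\iota$. Thus (i) means that $\iota$
is an Arens-Michael envelope.

Each of the four conditions implies that $\cO_{exp}(G_0)$ separates the points
of~$G_0$. For (ii)--(iv) this holds because coefficients are of exponential
type. Under~(i), $\cO_{exp}(G)$ is dense in $\cO(G)$, which separates the points
of the Stein manifold~$G$. So, by Theorem~\ref{emb}, each condition implies that
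$G$ is isomorphic to a closed complex subgroup of $\SL_n(\CC)$. Conversely, such
a subgroup satisfies~(i) by Theorem~\ref{env}, and (ii)--(iv) trivially.

(B)~The isomorphism in Proposition~\ref{quot} is induced by a group
homomorphism, so it respects the Hopf operations and we may replace $G$ by
$G/\Lambda$. Then $G$ is a closed complex subgroup of $\SL_n(\CC)$ by
Theorem~\ref{emb}; in particular, it is a Stein group. For $H=\cA_{exp}(G)$ we
have $H'=\cO_{exp}(G)$, and Theorem~\ref{env} gives $H^\bullet=\cO(G)$ and
$i_H=\iota$. Hence $H^\bullet$ is a nuclear Fr\'echet space and the
map~\eqref{transp} is~$\iota'$, which is an Arens-Michael envelope by
Theorem~\ref{akb}.
\end{proof}

\begin{rem}
The finiteness of $G/G_0$ was needed only for Theorem~\ref{emb} and for compact
generation. So $\cO(G)$ and $\cA_{exp}(G)$ are holomorphically reflexive for
every compactly generated closed complex subgroup~$G$ of
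$\GL_n(\CC)\subset\SL_{n+1}(\CC)$. This confirms
\cite[Conjectures~1.5 and~1.6]{ArHR} for such groups. An example with infinitely
many components is the group of block upper triangular matrices with diagonal
blocks in $\SL_2(\CC)$ and $\SL_2(\Z)$. We make no claim about the conjectures
in general.
\end{rem}

\end{document}
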